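# The adiabatic limit of the Bismut–Freed connection for arbitrary flat bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Zhang obtained the Bismut–Lott torsion form as the adiabatic limit of a Bismut–Freed connection, assuming that the flat bundle is fibrewise acyclic. We remove this assumption. Three new terms appear: a combination of Betti numbers, a Bismut–Freed form on the base, and the contribution of finitely many very small eigenvalues. For real-analytic data we prove that no nonzero eigenvalue decays faster than every power of the adiabatic parameter. For such data the full limit exists, and is computed, for all values of the deformation parameter outside a locally finite set.

## 1. Results

Let $\pi:M\to B$ be a fibre bundle of closed manifolds with fibre $Z$ of dimension $n\ge1$. Assume that $B$ is connected, oriented and of even dimension $p\ge2$, and put $m=n+p$. Fix:

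- a horizontal distribution and metrics $g^{TZ}$, $g^{TB}$;
- a flat complex bundle $F\to M$ with an arbitrary Hermitian metric;
- a Hermitian bundle $\mu\to B$ with a unitary connection.

Give $M$ the metric $g^{TZ}\oplus h^{-2}\pi^*g^{TB}$. The parameter $\varepsilon$ of [DZ] is $h^2$.

Let $N_Z,N_B$ be the vertical and horizontal degree operators. For an oriented orthonormal horizontal frame $f_\alpha$, put
$$c_\alpha=f^\alpha\wedge-\iota_{f_\alpha},\quad \hat c_\alpha=f^\alpha\wedge+\iota_{f_\alpha},\quad \tau_B=i^{p/2}c_1\cdots c_p,\quad \tau=(-1)^{N_Z}\tau_B .$$
Let $\varphi$ multiply $2k$-forms by $(2\pi i)^{-k}$. The index form of the $\mu$-twisted signature operator of $B$ is then
$$\mathcal I=L(TB)\operatorname{ch}(\mu)=\varphi\Big({\det}^{1/2}\frac{R^{TB}}{\tanh(R^{TB}/2)}\operatorname{Tr}e^{-R^\mu}\Big).$$
(The grading printed in [DZ] is $(-1)^{p/2}\tau$. This affects only the overall sign of supertraces.)

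Let $d$ be the exterior covariant derivative on $\Omega(M,\pi^*\mu\otimes F)$, and let $\mathfrak d=\frac12(d-\tau d\tau)$. The deformed sub-signature operators of Ma and Zhang [MZ, Proposition 3.4] are
$$D_h(r)=(1-ir)\mathfrak d+(1+ir)\mathfrak d^*,\qquad \hat D_h=\mathfrak d^*-\mathfrak d,\qquad r\in\mathbb R .$$
With $\operatorname{Tr}_s=\operatorname{Tr}(\tau\,\cdot)$, the Bismut–Freed invariant of [DZ] is
$$\delta_h(r)=\frac{d}{ds}\Big|_{s=0}\frac{-1}{2\Gamma(s)}\int_0^\infty t^s\operatorname{Tr}_s\big[\hat D_hD_h(r)e^{-tD_h(r)^2}\big]dt. \tag{1}$$
It is defined for every $F$. Write $\mathcal T^{[2k]}$ for the degree $2k$ part of the Bismut–Lott torsion form [BL].

### Previous results

The main theorem of Dai and Zhang [DZ, §§3.4–3.5] states that **if $H^\bullet(Z,F|_Z)=0$**, then
$$\lim_{h\to0}\delta_h(r)=\sum_{k\ge1}\frac{2k}{2k+1}(1+r^2)^{k-1}\int_B\mathcal I\,\mathcal T^{[2k]}.$$
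To my knowledge this is the best previous result on (1).

Fibrewise kernels are allowed in Dai's extension [D] of the Bismut–Cheeger formula [BC], and in [MZ], but those results concern eta invariants. The extensions to eta forms by Bunke–Ma [BM], Liu [L] and Liu–Zhan [LZ] hold modulo exact forms. They cannot determine $\delta_h(r)\,dr$, because every one-form on the $r$-line is exact. Also, Dai's evaluation of the small-eigenvalue term for general Dirac operators is stated under a stability hypothesis on the kernel on the total space; see the accounts in [LZ] and [Go].

### New results

Let $H=H^\bullet(Z,F|_Z)$, with its flat connection $\nabla^H$, its $L^2$ metric and the adjoint connection $\nabla^{H*}$. Let $D^H(r)$ be the signature operator on $\Omega(B,\mu\otimes H)$ for the unitary connection $\frac{1-ir}2\nabla^H+\frac{1+ir}2\nabla^{H*}$. Grade it by $\tau$. Put $\hat D^H=-i\partial_rD^H$, and define $\delta^H(r)$ from these operators as in (1). Let $K_r=K_r^+\oplus K_r^-=\ker D^H(r)$.

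Choose $\kappa>0$ so that $D^H(r)$ has no nonzero eigenvalue in $[-2\kappa,2\kappa]$. Let $\Pi_h$ be the spectral projection of $D_h(r)$ for $[-\kappa h,\kappa h]$. For small $h$ it has rank $\dim K_r$ (Lemma 2). Its contribution to (1) is
$$\delta_h^{\rm sm}(r)=-\tfrac12\operatorname{Tr}_s\big[\hat D_hD_h(r)^{-1}\Pi_h\big].$$
Here and below, inverses are taken to be zero on kernels. Finally set
$$\mathcal T_r=\frac1{1+r^2}\sum_j(-1)^j\Big(\frac n2-j\Big)\operatorname{rk}H^j+\sum_{k\ge1}\frac{2k}{2k+1}(1+r^2)^{k-1}\mathcal T^{[2k]}.$$

**Theorem A.** For every $F$, every $\mu$ and every $r\in\mathbb R$,
$$\lim_{h\to0}\big(\delta_h(r)-\delta_h^{\rm sm}(r)\big)=\int_B\mathcal I\,\mathcal T_r+\delta^H(r).$$
If $K_r^+=0$ or $K_r^-=0$, then $\delta^{\rm sm}_h(r)=0$ for small $h$.

The case $H=0$ is the theorem of Dai and Zhang.

Call $r$ *tame* if, for some $N$ and all small $h$, every nonzero eigenvalue of $D_h(r)$ has modulus at least $h^N$.

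**Theorem B.** There are a locally finite set $\Sigma\subset\mathbb R$ and a real-analytic function $\beta$ on $\mathbb R\setminus\Sigma$ such that, for every tame $r\notin\Sigma$,
$$\lim_{h\to0}\delta_h(r)=\int_B\mathcal I\,\mathcal T_r+\delta^H(r)+\beta(r). \tag{2}$$
Here $\beta=\operatorname{Im}\langle\nabla_r\Phi,\Phi\rangle/|\Phi|^2$, where $\Phi(r):\Lambda^\ell K_r^+\to\Lambda^\ell K_r^-$ is the leading coefficient defined in (19) by formal perturbation theory. For tame $r\in\Sigma$, $\delta_h(r)$ is a polynomial in $1/h$ plus $o(1)$.

**Theorem C.** Suppose that the fibration, the horizontal distribution, $(\mu,\nabla^\mu)$ and all metrics are real analytic. Then every $r$ is tame, and $\dim\ker D_h(r)$ is constant for small $h$. Hence (2) holds for all $r\notin\Sigma$, with no cohomological or spectral hypothesis.

Section 9 shows that $\beta$ can be nonzero and can depend discontinuously on $\nabla^\mu$. I do not decide whether non-tame parameters occur for smooth data, or whether poles actually occur on $\Sigma$.

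The proofs use Getzler's filtration [Ge], an infinitesimal form of the exponential transform of [BF, BC], formal solutions as in [MM, D], and the Watson–Nevanlinna uniqueness argument [S]. They do not use the theorem of [DZ].

## 2. The operators

Fix $r$ and put $\rho=1+r^2$. Constants may depend on $r$. Brackets $[\,,]$ and $\{\,,\}$ denote commutators and anticommutators.

Let $E\to B$ have fibre $\Omega(Z,F|_Z)$. By [BL, §3],
$$d=d^Z+\nabla^E+\iota_T,\qquad \iota_T=\tfrac12\sum f^\alpha f^\beta\iota_{T_{\alpha\beta}},$$
where $T$ is the curvature of the horizontal distribution. Let $P$ be the projection onto fibrewise harmonic forms, and let $P^\perp=1-P$. Then $P\nabla^EP=\nabla^H$ [BL, §3].

Conjugation by $h^{N_B}$ places all operators on the Hilbert space for $h=1$. Substituting $f^\alpha\wedge=(c_\alpha+\hat c_\alpha)/2$ and taking $\tau$-odd parts gives
$$D_h=V+hQ_1+h^2Q_2,$$
where
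$$V=(1-ir)d^Z+(1+ir)d^{Z*},\qquad Q_1=\sum c_\alpha\nabla_\alpha,$$
$$Q_2=\tfrac12\sum(c_\alpha c_\beta+\hat c_\alpha\hat c_\beta)A_{\alpha\beta},\qquad A_{\alpha\beta}=\tfrac14\big((1-ir)\iota_{T_{\alpha\beta}}-(1+ir)T^\flat_{\alpha\beta}\wedge\big).$$
Here $\nabla=\frac{1-ir}2\nabla^E+\frac{1+ir}2\nabla^{E*}$, coupled to $\nabla^\mu$ and to the Levi-Civita connection of $B$. The $c_\alpha$ anticommute with $V$ and with the $A_{\beta\gamma}$.

Applying $-i\partial_r$ gives $\hat D_h=\hat V+h\hat Q_1+h^2\hat Q_2$, where $\hat Q_1,\hat Q_2$ are bundle endomorphisms. If $\Delta$ is the fibrewise Laplacian, then
$$V^2=\rho\Delta,\quad \hat V^*\hat V=\Delta,\quad PQ_1P=D^H,\quad P\hat Q_1P=\hat D^H .$$
The operator $PQ_1P^\perp=-P[Q_1,P]$ is bounded, because $P$ is a smooth family of smoothing operators.

We also use the flat superconnections
$$C'_u=u^{1/2}d^Z+\nabla^E+u^{-1/2}\iota_T,\qquad C''_u=u^{1/2}d^{Z*}+\nabla^{E*}-u^{-1/2}T^\flat\wedge$$
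on $E$. Put $C_u=\frac12(C_u''+C_u')$ and $X_u=\frac12(C''_u-C'_u)$. Then
$$C_u^2=-X_u^2,\quad \{C_u,X_u\}=0,\quad 2u\partial_uC_u=-[N_Z,X_u],\quad 2u\partial_uX_u=-[N_Z,C_u]. \tag{3}$$

## 3. Eigenvalues of order $h$

Put $\mathcal D_h=D_h/h$ and $\hat{\mathcal D}_h=\hat D_h/h$. We write $\|\cdot\|_k$ for Schatten norms.

**Lemma 1.** For $0<h\le1$,
$$h^{-1}\|Vs\|+\|s\|_{H^1}+\|\hat{\mathcal D}_hs\|\le C(\|\mathcal D_hs\|+\|s\|).$$

*Proof.* The operator $\{V,Q_1\}=\sum c_\alpha[\nabla_\alpha,V]$ is symmetric, vertical and of first order, and $P\{V,Q_1\}P=0$. Fibrewise ellipticity therefore gives
$$\|P^\perp s\|\le C\|Vs\|,\qquad |\langle\{V,Q_1\}s,s\rangle|\le C\|Vs\|\,\|s\|. \tag{4}$$
Hence
$$\|(h^{-1}V+Q_1)s\|^2\ge\tfrac12h^{-2}\|Vs\|^2+\|Q_1s\|^2-C\|s\|^2.$$
Now use that $V+Q_1$ is elliptic, that $Q_2,\hat Q_1,\hat Q_2$ are bounded, and that $\|\hat Vs\|\le\|Vs\|$. ∎

In particular, the $j$-th singular value of $R_h=(\mathcal D_h-i)^{-1}$ is at most $Cj^{-1/m}$, uniformly in $h$.

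**Lemma 2.** As $h\to0$, $R_h\to R_0=(D^H-i)^{-1}P$ in norm. In particular $\Pi_h$ converges in norm to the projection $\Pi_0$ onto $K_r$. For every continuous rapidly decreasing function $f$,
$$\operatorname{Tr}_s[\hat{\mathcal D}_hf(\mathcal D_h)]\to\operatorname{Tr}_s[\hat D^Hf(D^H)].$$

*Proof.* Let $s=R_hv$. Lemma 1 gives $\|P^\perp s\|\le Ch\|v\|$. Also
$$(D^H-i)Ps=Pv-PQ_1P^\perp s-hPQ_2s .$$
Thus $\|R_h-R_0\|\le Ch$.

By Stone–Weierstrass, $g(\mathcal D_h)\to g(D^H)P$ in norm for $g\in C_0(\mathbb R)$. This gives the claim about $\Pi_h$. The singular value bound gives $\|R_h-R_0\|_{m+1}\to0$. Factoring out $R_h^{m+1}$, we see that $g(\mathcal D_h)$ converges in trace norm when $g$ is rapidly decreasing.

Take $g(x)=(1+x^2)f(x)$. Since $R_h^*\tau=-\tau R_h$,
$$\operatorname{Tr}_s[\hat{\mathcal D}_hf(\mathcal D_h)]=-\operatorname{Tr}_s[R_h\hat{\mathcal D}_hR_h\,g(\mathcal D_h)].$$
Finally, $h^{-1}R_h\hat VR_h=(R_hP^\perp)(h^{-1}\hat VR_h)\to0$, so $R_h\hat{\mathcal D}_hR_h\to R_0\hat D^HR_0$ in norm. ∎

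## 4. A uniform local index estimate

For $a,b>0$ and $h=b/a$, put
$$\mathbf D=b\mathcal D_h=aV+bQ_1+a^{-1}b^2Q_2,\qquad \hat{\mathbf D}=b\hat{\mathcal D}_h,$$
$$\gamma(a,b)=\operatorname{Tr}_s[\hat{\mathbf D}\mathbf De^{-\mathbf D^2}],\qquad \Theta(a)=2\int_B\mathcal I\,\varphi\operatorname{Tr}_s[N_ZX_u^2e^{\rho X_u^2}],\quad u=4a^2.$$

**Proposition 3.** For all $a>0$ and $0<b\le\min(1,a)$,
$$|\gamma(a,b)-\Theta(a)|\le Cb\,(1+a^{-1})^C .$$

The essential point is uniformity as $a\to\infty$, although $V$ has a kernel. We first prove a uniform expansion in $b$, and then identify its coefficients.

### Step 1: a uniform expansion

Let $|\operatorname{Im}\lambda|\ge1$. In this step, $\lesssim$ means an inequality up to a factor $C(1+a^{-1})^C|\lambda|^C$. Lemma 1 gives
$$\|\hat{\mathbf D}(\mathbf D-\lambda)^{-1}\|\lesssim1,\qquad \|(\mathbf D-\lambda)^{-1}\|_{m+1}\lesssim b^{-1}. \tag{5}$$

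Take a small chart $U\subset B$ about $y_0$. Trivialize the fibration and the bundles over it, using an orthonormal frame of $TB$. Conjugate by
$$P(y)P(y_0)+P^\perp(y)P^\perp(y_0),$$
which is invertible and differs from the identity by an even smoothing operator. We may then assume that **$P$ is independent of $y$**.

For $\varpi\in C_c^\infty(U\times U)$ and an operator-valued symbol $q$, let $\operatorname{Op}_\varpi(q)$ have kernel
$$(2\pi b)^{-p}\varpi(y,y')\int e^{i(y-y')\xi/b}q(y,\xi)\,d\xi .$$
With suprema over $y$ and $|\nu|\le p+1$, we have
$$\|\operatorname{Op}_\varpi(q)\|\le C\sup_\xi\sup\|\partial_y^\nu q\|,\qquad \|\operatorname{Op}_\varpi(q)\|_1\le Cb^{-p}\int\sup\|\partial_y^\nu q\|_1\,d\xi. \tag{6}$$
Indeed, expanding $\varpi q$ in a Fourier series in $(y,y')$ reduces these bounds to the case of a cut-off Fourier multiplier. Such an operator is also an integral over $\xi$ of rank-one operators tensored with $q(\xi)$. The same representation shows that the trace is the integral of the trace of the kernel over the diagonal.

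The symbol of $\mathbf D$ is $\sigma_0+b\sigma_1+b^2\sigma_2$. Here $\sigma_0=ic(\xi)+aV(y)$, $\sigma_2=a^{-1}Q_2(y)$, and $\sigma_1(y)$ is a first-order operator on $Z$ independent of $a,b,\xi$. Put $q_{-1}=0$ and
$$q_0=(\sigma_0-\lambda)^{-1},\qquad q_j=-q_0\Big(\big(\textstyle\sum c(dy_\alpha)\partial_{y_\alpha}+\sigma_1\big)q_{j-1}+\sigma_2q_{j-2}\Big).$$
Since $\sigma_0^2=|\xi|^2+a^2V^2$, the spectral theorem and Weyl's law on $Z$ give
$$(1+|\xi|)\|q_0\|+\|aVq_0\|\lesssim1,\qquad \|q_0\|_{m+1}^{m+1}\lesssim(1+|\xi|)^{-p-1}. \tag{7}$$

Because $VP=0$ and $P$ is constant, $\partial_y^\nu V=(\partial_y^\nu V)V^{-1}V$. Thus $\|a(\partial_y^\nu V)q_0\|\lesssim1$. It follows that $\|Wq_0\|\lesssim1$ whenever $W$ is a $(y,\xi)$-derivative, of any order $\ge0$, of one of
$$1,\quad\sigma_0,\quad\sigma_1,\quad\sigma_2,\quad c(dy_\alpha),\quad a\hat V,\quad\hat Q_1,\quad a^{-1}\hat Q_2.$$
Call a product $W_1q_0\cdots W_lq_0$ of such factors a *word*. Words have norm $\lesssim1$. The $q_j$ and all their derivatives are finite sums of words.

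Choose $\phi,\psi\in C_c^\infty(U)$ with $\psi=1$ near $\operatorname{supp}\phi$. Put $\varpi=\psi(y)\phi(y')$ and $N=m+2$. The recursion gives
$$(\mathbf D-\lambda)\operatorname{Op}_\varpi\Big(\sum_{j<N}b^jq_j\Big)=\phi+\mathcal E(\lambda),$$
where $\mathcal E$ is a finite sum of terms $b^j\operatorname{Op}_{\varpi'}(\text{word})$ with $j\ge N$. For the terms containing $d\psi$, this follows by integrating by parts in $\xi$, since $y\neq y'$ on their support.

To pass to traces we use divided differences. Let $f(x)=xe^{-x^2}$, and let $\mathcal C$ be the positively oriented boundary of the strip $|\operatorname{Im}\lambda|\le1$. Put $k=2m+2$, $\lambda_0=\lambda$, and $\lambda_j=(j+1)i$ for $1\le j\le k$. The integral over $\mathcal C$ of $f$ times a polynomial vanishes. So Newton's interpolation formula gives
$$\int_{\mathcal C}f(\lambda)g(\lambda)\,d\lambda=\int_{\mathcal C}f(\lambda)\prod_{j=1}^k(\lambda-\lambda_j)\,g[\lambda_0,\dots,\lambda_k]\,d\lambda \tag{8}$$
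for polynomially bounded $g$.

By the Leibniz rule and the resolvent identity, an $l$-th divided difference of a word is a sum of words with $l$ extra factors $q_0$. For $l\ge m+1$, its trace norm is $\lesssim(1+|\xi|)^{-p-1}$ by (7).

The $k$-th divided difference of $\hat{\mathbf D}(\mathbf D-\lambda)^{-1}\mathcal E(\lambda)$ is
$$\sum_{j=0}^k\hat{\mathbf D}(\mathbf D-\lambda_0)^{-1}\cdots(\mathbf D-\lambda_j)^{-1}\mathcal E[\lambda_j,\dots,\lambda_k].$$
In each term, either $j\ge m+1$ or $k-j\ge m+1$. By (5) and (6), the trace norm is $\lesssim b^{N-m-1}=b$.

Put $\mathsf f_j=-\frac1{2\pi i}\int_{\mathcal C}fq_j\,d\lambda$. Using (8), we obtain
$$\operatorname{Tr}_s[\hat{\mathbf D}f(\mathbf D)\phi]=(2\pi b)^{-p}\sum_{j<N}b^j\iint\phi\operatorname{Tr}_s[\hat{\mathbf D}\,\mathsf f_j]\,d\xi\,dy+O\big(b(1+a^{-1})^C\big).$$
Here $\hat{\mathbf D}$ contains no $y$-derivatives and is polynomial in $b$. Collecting powers of $b$ gives
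$$\operatorname{Tr}_s[\hat{\mathbf D}f(\mathbf D)\phi]=\sum_{j=0}^pb^{j-p}\int_B\phi\,\vartheta_j(a)+O\big(b(1+a^{-1})^C\big). \tag{9}$$
The continuous densities $\vartheta_j(a)$ do not depend on the chart or trivialization, since $\phi$ is arbitrary. By a partition of unity, it remains to prove that $\vartheta_j=0$ for $j<p$ and that $\int_B\vartheta_p=\Theta(a)$.

### Step 2: the coefficients

Fix $a$ and $y_0$. Use normal coordinates at $y_0$ and a radially parallel frame $f_\alpha$. We work with formal Laurent series in $b$ of symbols, with the product
$$q\#q'=\sum_\nu\frac{(-ib)^{|\nu|}}{\nu!}\partial_\xi^\nu q\,\partial_y^\nu q',$$
and we omit the sign $\#$. In this algebra, $\sum b^jq_j$ is the inverse of $\mathbf D-\lambda$.

Expand symbols in Clifford monomials $c_I$ and in Taylor series in $y$. Give $b^jy^\nu c_I$ the weight $j+|\nu|-|I|$, and let $\mathcal F^k$ consist of the symbols of weight at least $k$. Then $\mathcal F^k\mathcal F^l\subset\mathcal F^{k+l}$. The quotient $\mathcal F^0/\mathcal F^1$ is an algebra of symbols in $(x,\xi)$, polynomial in $x=y/b$, in which $bc_\alpha$ becomes the form $f^\alpha$. This is Getzler's filtration.

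Let $\mathbb A=C_u+irX_u$, with $u=4a^2$. Explicitly,
$$\mathbb A=aV+\nabla+\tfrac1{2a}\sum f^\alpha f^\beta A_{\alpha\beta}.$$
We have $b\nabla_\alpha\in\mathcal F^0$, and $\{c_\alpha,Q_2\}$ has Clifford degree at most one. Expanding $\mathbf D^2$ and using the Lichnerowicz formula for $Q_1^2$, we find that $\mathbf D^2$ and $\hat{\mathbf D}$ lie in $\mathcal F^0$. Their classes are
$$\mathcal H+\mathbb A^2\quad\text{and}\quad X_u .$$
Here $\mathbb A^2$ and $X_u$ are evaluated at $y_0$, and $\mathcal H$ is Getzler's harmonic oscillator for the $\mu$-twisted signature operator, including its twisting curvature.

The resolvent $S=(\zeta-\mathbf D^2)^{-1}$ also lies in $\mathcal F^0$. Indeed, it is given by a Neumann series in $\mathcal F^0$ starting from $(\zeta-|\xi|^2-a^2V^2)^{-1}$. Substituting $\zeta=\lambda^2$ and integrating by parts gives
$$\sum b^j\mathsf f_j=\frac1{2\pi i}\int e^{-\zeta}\mathbf DS\,d\zeta=-\frac1{2\pi i}\int e^{-\zeta}S\mathbf DS\,d\zeta. \tag{10}$$

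The factor $\mathbf D$ lies only in $\mathcal F^{-1}$, so we correct it by a commutator. Let $\mathcal R=\sum y_\alpha f_\alpha$ be the radial vector field, and put $Y=b^{-1}c(\mathcal R)$. Since $\mathcal R$ is a gradient,
$$\{\mathbf D,Y\}=-2\nabla_{\mathcal R}-\operatorname{div}\mathcal R-2J,\qquad J=\frac ba\sum y_\alpha c_\beta A_{\alpha\beta}\in\mathcal F^1 .$$
If $R$ is the curvature of $\nabla$, then
$$[Q_1,\nabla_{\mathcal R}]=\sum c_\alpha\big(\nabla_{\nabla_\alpha\mathcal R}+R(f_\alpha,\mathcal R)\big).$$
Here $\nabla_\alpha\mathcal R=f_\alpha+O(|y|^2)$, and the part of the curvature term that is cubic in the $c$'s vanishes by the Bianchi identity. Also $[c_\alpha,J]\in\mathcal F^2$. So, modulo $\mathcal F^1$,
$$[\mathbf D,\nabla_{\mathcal R}]\equiv bQ_1,\qquad[\mathbf D,\operatorname{div}\mathcal R]\equiv0,\qquad[\mathbf D,J]\equiv2a^{-1}b^2Q_2 .$$
Since $[\mathbf D^2,Y]=[\mathbf D,\{\mathbf D,Y\}]$, we obtain
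$$G:=\mathbf D+\tfrac12[\mathbf D^2,Y]\equiv aV-a^{-1}b^2Q_2 .$$
Thus $G\in\mathcal F^0$, and its class is $a\partial_a\mathbb A$.

Now $S[\mathbf D^2,Y]S=[S,Y]$, which at $y=0$ equals $-i\sum(\partial_{\xi_\alpha}S)c_\alpha$. After the $\zeta$-integration, each coefficient of $S$ at $y=0$ becomes $e^{-|\xi|^2}$ times a polynomial in $\xi$ with smoothing coefficients. So this total derivative integrates to zero in $\xi$. As $\hat{\mathbf D}$ is independent of $\xi$, we may replace $S\mathbf DS$ by $SGS$ in (10) when computing $\vartheta_j$ at $y_0$.

We have $\hat{\mathbf D}SGS\in\mathcal F^0$, and the supertrace kills every $c_I$ with $|I|<p$. Hence $\vartheta_j=0$ for $j<p$. Moreover, $\vartheta_p$ is computed from the kernel at the origin of
$$X_u\int_0^1e^{-v(\mathcal H+\mathbb A^2)}(a\partial_a\mathbb A)e^{-(1-v)(\mathcal H+\mathbb A^2)}dv .$$
The operator $\mathcal H$ commutes with the other factors. By Mehler's formula it contributes $\mathcal I$, exactly as in the local signature theorem [BGV, Chapter 4]. By (3), $\mathbb A^2=-\rho X_u^2$, which commutes with $X_u$. Therefore
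$$\int_B\vartheta_p=\int_B\mathcal I\,\varphi\operatorname{Tr}_s[X_u(a\partial_a\mathbb A)e^{\rho X_u^2}].$$
Finally, $a\partial_a=2u\partial_u$, and (3) gives
$$\operatorname{Tr}_s[X_u(a\partial_a\mathbb A)e^{\rho X_u^2}]=2\operatorname{Tr}_s[N_ZX_u^2e^{\rho X_u^2}]-ir\,d\operatorname{Tr}_s[N_ZX_ue^{\rho X_u^2}].$$
Since $\mathcal I$ is closed, this proves Proposition 3. ∎

## 5. The torsion form

Suppose that $g(t)=\sum_{j\le0}\alpha_jt^{j/2}+O(t^{1/2})$ at $0$, with a finite sum, and that $g(t)=O(t^{-1/2})$ at infinity. Define
$$\operatorname{fp}\!\int_0^\infty g\frac{dt}t=\int_0^1\Big(g-\sum_{j\le0}\alpha_jt^{j/2}\Big)\frac{dt}t+\sum_{j<0}\frac{2\alpha_j}j-\Gamma'(1)\alpha_0+\int_1^\infty g\frac{dt}t. \tag{11}$$
If $\alpha_0=0$, this is invariant under dilations of $t$. Definition (1) reads
$$\delta_h(r)=-\tfrac12\operatorname{fp}\!\int_0^\infty\gamma(\sqrt t,h\sqrt t)\frac{dt}t. \tag{12}$$

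**Lemma 4.** We have $\Theta(a)=O(1/a)$ as $a\to\infty$, and
$$-\tfrac12\operatorname{fp}\!\int_0^\infty\Theta(\sqrt t)\frac{dt}t=\int_B\mathcal I\,\mathcal T_r .$$

*Proof.* Put $\chi=\sum(-1)^j\operatorname{rk}H^j$ and $\chi'=\sum(-1)^jj\operatorname{rk}H^j$. Let $g_k(u)$ and $e_k(u)$ be the degree $2k$ parts of
$$\varphi\operatorname{Tr}_s[N_Ze^{X_u^2}]\quad\text{and}\quad\varphi\operatorname{Tr}_s[N_Z(1+2X_u^2)e^{X_u^2}].$$
By [BL, Theorem 3.21 and Definition 3.22],
$$e_k=\delta_{k0}\tfrac n2\chi+O(u^{1/2})\quad(u\to0),\qquad e_k=\delta_{k0}\chi'+O(u^{-1/2})\quad(u\to\infty),$$
and $\mathcal T^{[2k]}=-\int_0^\infty e_k\,\frac{du}{2u}$ for $k\ge1$.

The scaling relation $X_u=u^{1/2}u^{-N_B/2}X_1u^{N_B/2}$ gives $e_k=(2u\partial_u+2k+1)g_k$. It also shows that the degree $2k$ part of $\varphi\operatorname{Tr}_s[N_ZX_u^2e^{\rho X_u^2}]$ is $\rho^{k-1}w_k(\rho u)$, where
$$w_k=(u\partial_u+k)g_k=\frac{k\,e_k+u\partial_ug_k}{2k+1}.$$

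Solving the differential equation for $g_k$ gives, for some form $\eta_k$,
$$g_k=\eta_ku^{-k-1/2}+\delta_{k0}\tfrac n2\chi+O(u^{1/2})\quad(u\to0),$$
$$g_k=\delta_{k0}\chi'+O(u^{-1/2})\quad(u\to\infty).$$
For $k=0$ the second estimate comes instead from the fibrewise spectral gap. By the differential equation, $u\partial_u$ may be applied to these expansions.

Hence $w_k=O(u^{-1/2})$ at infinity, and $w_k$ has no constant term at $0$. Moreover,
$$-\operatorname{fp}\!\int_0^\infty w_k\frac{du}u=\frac{2k}{2k+1}\mathcal T^{[2k]}+\delta_{k0}\Big(\frac n2\chi-\chi'\Big).$$
Dilation invariance finishes the proof. ∎

## 6. Proof of Theorem A

Put $a=\sqrt t$ in (12). We treat three ranges of $a$.

**The range $a\le1$.** By Proposition 3, for some $q\ge m$ and all $a,h\in(0,1]$,
$$|\gamma(a,ha)-\Theta(a)|\le Cha^{-q}. \tag{13}$$

The operator $D_h^2$ is a generalized Laplacian for the metric $\rho^{-1}g^{TZ}\oplus h^{-2}g^{TB}$. These metrics have uniformly bounded geometry and volume $O(h^{-p})$. In charts with base coordinate $(y-y_0)/h$, the coefficients of $D_h$ and $\hat D_h$ are uniformly bounded with all derivatives. The usual local expansion of the heat kernel and its derivatives on the diagonal is therefore uniform in $h$ ([BGV, Chapter 2], [R, §2]). So for every $N$,
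$$\gamma(a,ha)=\sum_{-m\le j<N}\alpha_j(h)a^j+O(h^{-p}a^N). \tag{14}$$

We claim that each $\alpha_j(h)$ converges. For $h/2\le h'\le h$, (13) and (14) give
$$\sum_{-m\le j<N}(\alpha_j(h)-\alpha_j(h'))a^j=O(ha^{-q}+h^{-p}a^N).$$
Let $\theta=(p+1)/(N+q)$ and restrict $a$ to $[h^\theta/2,h^\theta]$. The right side is then $O(h^{1-\theta q})$. Equivalence of norms on a finite-dimensional space of Laurent polynomials gives
$$|\alpha_j(h)-\alpha_j(h')|\le Ch^{1-\theta(q+j)}.$$
For fixed $j$, take $N$ large and sum dyadically. This yields $\alpha_j(h)=\alpha_j+O(h^{1/2})$ for some constants $\alpha_j$.

Next put $E_h(a)=\gamma(a,ha)-\sum_{j\le0}\alpha_j(h)a^j$. We claim that $|E_h(a)|\le Ca$, uniformly in $h$. Let $h'=a^{2q+2}$. For $h\ge h'$, use (14) with $N=p(2q+2)+1$ and the boundedness of the $\alpha_j(h)$. For $h<h'$, use
$$|E_h(a)-E_{h'}(a)|\le C(h'a^{-q}+h'^{1/2}a^{-m})\le Ca.$$

By dominated convergence, the first three terms of (11) for $\gamma(\sqrt t,h\sqrt t)$ converge to those for $\Theta(\sqrt t)$.

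**The range $1\le a\le1/h$.** Proposition 3 and Lemma 4 give
$$|\gamma(a,b)|\le C(a^{-1}+b)\qquad(a\ge1,\ b\le1). \tag{15}$$
For $a\le h^{-1/2}$ this yields $|\gamma(a,ha)|\le 2C/a$. Hence
$$\int_1^{h^{-1/2}}\gamma(a,ha)\frac{da}a\to\int_1^\infty\Theta(a)\frac{da}a .$$

For $a\ge h^{-1/2}$, use the variable $b=ha\in[\sqrt h,1]$. Then (15) yields $|\gamma(b/h,b)|\le2Cb$. By Lemma 2, $\gamma(b/h,b)$ converges for each $b$ to
$$\gamma^H(b)=b^2\operatorname{Tr}_s[\hat D^HD^He^{-b^2(D^H)^2}].$$
Thus $\gamma^H(b)=O(b)$, so that $\delta^H=-\int_0^\infty\gamma^H\,db/b$. Moreover,
$$\int_{\sqrt h}^1\gamma(b/h,b)\frac{db}b\to\int_0^1\gamma^H(b)\frac{db}b .$$

**The range $a\ge1/h$.** Its contribution to $\delta_h$ is exactly $-\frac12\operatorname{Tr}_s[\hat{\mathcal D}_h\mathcal D_h^{-1}e^{-\mathcal D_h^2}]$. Choose $\psi\in C_c^\infty(-\kappa,\kappa)$ equal to $1$ near $0$. By Lemma 2, $\Pi_h=\psi(\mathcal D_h)$ for small $h$. Subtracting $\delta_h^{\rm sm}$ leaves
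$$-\tfrac12\operatorname{Tr}_s[\hat{\mathcal D}_hf(\mathcal D_h)],\qquad f(x)=\frac{e^{-x^2}-\psi(x)}x .$$
By Lemma 2, this converges to $-\int_1^\infty\gamma^H\,db/b$.

Adding the three ranges and applying Lemma 4 proves the limit formula.

If $K_r^+$ or $K_r^-$ is zero, then $\operatorname{Ran}\Pi_h$ has a single parity for small $h$. The odd operator $D_h$ vanishes on it, so $\delta_h^{\rm sm}=0$. ∎

## 7. Proof of Theorem B

**Formal solutions.** Let $W$ be a scalar or $\Pi_0$, and suppose that $D^H+W$ is invertible on $\operatorname{Ran}P$. For smooth $v\in\operatorname{Ran}P$, put $s_{-1}=0$, $s_0=(D^H+W)^{-1}v$, and
$$\begin{aligned}P^\perp s_{j+1}&=-V^{-1}\big((Q_1+W)s_j+Q_2s_{j-1}\big),\\ Ps_{j+1}&=-(D^H+W)^{-1}P\big(Q_1P^\perp s_{j+1}+Q_2s_j\big).\end{aligned} \tag{16}$$
These sections are smooth. For $N\ge1$ they satisfy
$$(\mathcal D_h+W)\sum_{j\le N}h^js_j=v+h^N\big((Q_1+W)s_N+Q_2s_{N-1}+hQ_2s_N\big). \tag{17}$$

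**The bundle of small eigenspaces.** Fix $r_0$ and a corresponding $\kappa$. We have
$$\mathcal D_h(r)=\mathcal D_h(r_0)+i(r-r_0)\hat{\mathcal D}_h .$$
For $|\lambda|=\kappa$ and small $h$, Lemmas 1 and 2 bound both $(\mathcal D_h(r_0)-\lambda)^{-1}$ and $\hat{\mathcal D}_h(\mathcal D_h(r_0)-\lambda)^{-1}$ uniformly. By a Neumann series, $(\mathcal D_h(r)-\lambda)^{-1}$ is holomorphic and uniformly bounded for $r$ in a fixed complex disc about $r_0$.

Let $\Pi_h(r)$ be the Riesz projection for this circle, and define $\Pi_0(r)$ in the same way from $D^H(r)$. Apply (16) and (17) with $W=-\lambda$ and $v\in K_{r_0}$. The $s_j$ are holomorphic in $r$, since $V^{-1}=(1+r^2)^{-1}V\Delta^{-1}$. Thus $\Pi_h(r)v$ and $\mathcal D_h(r)\Pi_h(r)v$ have complete asymptotic expansions in nonnegative powers of $h$, uniformly on the disc. The coefficients are holomorphic, and by Cauchy's formula the expansions can be differentiated in $r$.

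On a small real interval about $r_0$, and for small $h\ge0$, the map $\Pi_h(r):K_{r_0}\to\mathcal K_h(r):=\operatorname{Ran}\Pi_h(r)$ is a graded isomorphism. In this trivialization, the metric, the connection $\nabla_r=\Pi_h\partial_r$, and the map
$$\mathcal M_h(r)=\mathcal D_h(r):\mathcal K_h^+(r)\to\mathcal K_h^-(r)$$
all have such expansions, with real-analytic coefficients.

The derivative $\nabla_r\mathcal M_h$ is the compression of $i\hat{\mathcal D}_h$. Writing the supertrace in blocks gives, at $r_0$,
$$\delta_h^{\rm sm}=\operatorname{Im}\operatorname{Tr}[\mathcal M_h^{\dagger}\nabla_r\mathcal M_h]=\operatorname{Im}\frac{\langle\nabla_r\Lambda^l\mathcal M_h,\Lambda^l\mathcal M_h\rangle}{|\Lambda^l\mathcal M_h|^2},\qquad l=\operatorname{rk}\mathcal M_h(r_0). \tag{18}$$
Here $\dagger$ denotes the Moore–Penrose inverse, and the Hilbert–Schmidt product is linear in its first variable. The second equality follows from a singular value decomposition at $r_0$. It does not require the rank to be constant in $r$.

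**Definition of $\Phi$ and $\Sigma$.** Let $\ell\ge0$ be the largest integer for which the asymptotic series of $\Lambda^\ell\mathcal M_h(r)$ is not identically zero on the interval. Write
$$\Lambda^\ell\mathcal M_h(r)=h^\nu\Phi(r)+O(h^{\nu+1}),\qquad\Phi\not\equiv0. \tag{19}$$
For $\ell=0$ this means $\Phi=1$. Call $r_0$ *regular* if $\dim K_r$ is constant near $r_0$ and $\Phi(r_0)\ne0$. Let $\Sigma$ be the set of non-regular points. Near a regular point we have $\mathcal K_0(r)=K_r$ and $\Phi=\lim h^{-\nu}\Lambda^\ell\mathcal M_h$. So $\beta$ is well defined and real analytic there.

To see that $\Sigma$ is locally finite, start from any $r_0$ and take $r_1\neq r_0$ close to it. By analyticity, $\Phi(r_1)\ne0$, and $\mathcal M_0(r)$ has constant rank $k$ near $r_1$. In particular $\dim K_r$ is constant there.

Let $\mathcal M'_h$ be the map constructed from $r_1$ instead of $r_0$. Near $r_1$, the singular values of $\mathcal M_h$ consist of those of $\mathcal M_h'$ and of $k$ values bounded above and away from zero. Hence $|\Lambda^{k+j}\mathcal M_h|$ and $|\Lambda^j\mathcal M'_h|$ are uniformly comparable for each $j$. It follows that $r_1$ is regular.

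**The limit.** Let $r_0$ be regular and tame. By (19), the product of the $\ell$ largest singular values of $\mathcal M_h(r_0)$ is comparable to $h^\nu$. Since $\Lambda^{\ell+1}\mathcal M_h=O(h^\infty)$, all remaining singular values are $O(h^\infty)$. By tameness they vanish for small $h$. So $l=\ell$ in (18), and $\delta_h^{\rm sm}(r_0)\to\beta(r_0)$. Theorem A now gives (2).

For an arbitrary tame $r_0$, use instead the largest exterior power whose series at $r_0$ is nonzero. The same argument shows that (18) has an asymptotic Laurent expansion in $h$. This proves the last assertion. ∎

## 8. Proof of Theorem C

Fix $r$ and put $\mathcal D'_h=\mathcal D_h+\Pi_0$. We now allow $h$ to be complex.

### Step 1: invertibility on a disc tangent to the imaginary axis

Pair $\mathcal D_h's$ with $Vs$ and take real parts. For $|h|\le1$, (4) gives
$$\operatorname{Re}(1/h)\,\|Vs\|\le\|\mathcal D_h's\|+C\|s\|.$$
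Applying $P$ to $\mathcal D'_hs$ and inverting $D^H+\Pi_0$ gives
$$\|s\|\le C(\|\mathcal D'_hs\|+\|Vs\|+|h|\,\|s\|).$$
Hence $\|s\|\le C\|\mathcal D'_hs\|$ on the disc $\mathcal O=\{\operatorname{Re}(1/h)>C_0\}$, for $C_0$ large.

On $\mathcal O$ the operator is elliptic, because $h^{-2}\notin(-\infty,0]$. It has index zero, by deformation to real $h$. So $(\mathcal D'_h)^{-1}$ is holomorphic and uniformly bounded on $\mathcal O$.

### Step 2: factorial bounds

We show that for $W=\Pi_0$ and $v\in K_r$, the sections (16) satisfy
$$\|s_j\|+\|Q_1s_j\|\le C^{j+1}j!. \tag{20}$$

Choose finitely many analytic vector fields spanning $TB$, for instance gradients of Laplace eigenfunctions. Let $\nabla_1,\nabla_2,\dots$ now denote the corresponding covariant derivatives. Then $Q_1=\sum c(\theta^k)\nabla_k$ for some analytic one-forms $\theta^k$.

Consider operators that preserve smooth sections and act between $L^2$, $H^1$ and the vertical $H^1$ space. Call such an operator $\mathsf A$ *analytic* if
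$$t_j(\mathsf A):=\frac1{j!}\max_{k_1,\dots,k_j}\big\|[\nabla_{k_1},[\dots,[\nabla_{k_j},\mathsf A]\dots]]\big\|\le C^{j+1}\qquad(j\ge0).$$
This class is closed under sums, products and commutators with the $\nabla_k$. It is also closed under taking bounded inverses that preserve smooth sections, because the Leibniz rule gives
$$t_j(\mathsf A^{-1})\le t_0(\mathsf A^{-1})\sum_{l=1}^jt_l(\mathsf A)\,t_{j-l}(\mathsf A^{-1}).$$

By Cauchy estimates, $Q_2$ and $c(\theta^k)$ are analytic on $L^2$, and $Q_1$ is analytic from $H^1$ to $L^2$. Likewise $V$ is analytic from vertical $H^1$ to $L^2$, since its iterated commutators remain vertical and of first order. Integrating $(V-\lambda)^{-1}$ and $\lambda^{-1}(V-\lambda)^{-1}$ over a small circle shows that $P$ and $V^{-1}$ are analytic on $L^2$. Hence so are $[Q_1,P]$ and $PQ_1P^\perp$.

Next consider $V+Q_1-[[Q_1,P],P]$. It is self-adjoint, and it is an elliptic operator plus an operator bounded on every Sobolev space. It commutes with $P$ and equals $D^H$ on $\operatorname{Ran}P$. The same contour argument, followed by multiplication by $P$, shows that $\Pi_0$ and $(D^H+\Pi_0)^{-1}P$ are analytic on $L^2$.

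Define the norms
$$|s|_\eta=\sum_j\frac{\eta^j}{j!}\max_{k_1,\dots,k_j}\|\nabla_{k_1}\cdots\nabla_{k_j}s\|.$$
By the Leibniz rule, an analytic operator on $L^2$ is bounded for $|\cdot|_\eta$, uniformly for $\eta\le\eta_0$, if $\eta_0$ is small. Also $|\nabla_ks|_{\eta'}\le|s|_\eta/(\eta-\eta')$ for $\eta'<\eta$.

Real-analytic sections are dense in $L^2$, so $\Pi_0$ maps them onto $K_r$. After shrinking $\eta_0$, we therefore have $|v|_{\eta_0}<\infty$ for $v\in K_r$. The recursion (16) gives
$$|s_{j+1}|_{\eta'}\le\frac C{\eta-\eta'}\big(|s_j|_\eta+|s_{j-1}|_\eta\big)\qquad(\eta'<\eta\le\eta_0).$$
Using $j+1$ steps of length $\eta_0/(2j+2)$, we bound the left side of (20) by $C^{j+1}(j+1)^{j+1}$. This proves (20).

### Step 3: quasi-analyticity

Consider the finite matrix
$$\mathcal S(h)=1-\Pi_0(\mathcal D'_h)^{-1}\Pi_0\quad\text{on }K_r .$$
By Step 1, (17) and (20), each entry $g$ is holomorphic on $\mathcal O$ and has an expansion with
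$$\Big|g(h)-\sum_{j<N}g_jh^j\Big|\le C^{N+1}N!\,|h|^N\qquad(h\in\mathcal O,\ N\ge0).$$
Such estimates are preserved by sums and products, so they hold for every minor of $\mathcal S$.

Suppose that all coefficients of a minor $g$ vanish. Optimizing in $N$ gives $|g(1/w)|\le Ce^{-c|w|}$ for $\operatorname{Re}w>C_0$. For a nonzero bounded holomorphic function on a half-plane, the logarithm of its modulus is integrable on vertical lines against $dy/(1+y^2)$. Hence $g\equiv0$.

So each minor either vanishes identically or is asymptotic to a nonzero multiple of a power of $h$. For small $h>0$, the rank of $\mathcal S(h)$ is therefore constant. Its nonzero singular values are at least $ch^{N_0}$ for some $N_0$.

The projection $\Pi_0$ maps $\ker\mathcal D_h$ isomorphically onto $\ker\mathcal S(h)$, with inverse $(\mathcal D'_h)^{-1}$. Thus $\dim\ker\mathcal D_h$ is constant for small $h$.

Finally, let $s$ lie in the spectral subspace of $\mathcal D_h$ for $[-\epsilon,\epsilon]$. Then
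$$\|s-(\mathcal D_h')^{-1}\Pi_0s\|\le C\epsilon\|s\|.$$
For small $\epsilon$ this gives $\|s\|\le C\|\Pi_0s\|$ and $\|\mathcal S(h)\Pi_0s\|\le C\epsilon\|\Pi_0s\|$. Take $\epsilon=h^{N_0+1}$. By the min–max principle, this spectral subspace has dimension at most $\dim\ker\mathcal S(h)$ for small $h$. It therefore equals $\ker\mathcal D_h$, and $r$ is tame. ∎

## 9. An example with $\beta\ne0$

Let $B$ be a closed Riemann surface. Let $M\to B$ be a principal circle bundle with a connection of constant nonzero curvature, and with an invariant fibre metric of constant length. Take $F=\mathbb C$ with its standard metric. Let $\mu$ be a line bundle, with the holomorphic structure defined by $\nabla^\mu$.

Let $e$ be the unit vertical field, so that $T_{12}=t_0e$ for a constant $t_0\ne0$. The connection $\nabla^E$ is unitary, and $1,e^\flat$ form a parallel frame of $H$. Thus $\delta^H=0$ and
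$$K_r=\ker D_B^\mu\otimes\langle1,e^\flat\rangle,$$
where $D^\mu_B$ is the twisted signature operator.

The operator $c_1c_2+\hat c_1\hat c_2$ vanishes on one-forms on $B$ and equals $-2i\tau_B$ on even forms. So $K_r$ is invariant under $\mathcal D_h$, and $\Pi_h=\Pi_0$ for small $h$. On $K_r$, the operator $\mathcal D_h$ is zero on the one-form part. On the even part it equals
$$-\frac{iht_0}2\,\tau_B\big((1-ir)\iota_e-(1+ir)e^\flat\wedge\big).$$

A form $s\,(1\pm i\,\mathrm{vol}_B)$ has $\tau_B=\pm1$. It lies in $\ker D_B^\mu$ exactly when $(\nabla^\mu_{f_1}\pm i\nabla^\mu_{f_2})s=0$. These two spaces have dimensions $k_+=\dim H^0(B,\mu)$ and $k_-=\dim H^0(B,\mu^*)$, where $H^0$ denotes holomorphic sections.

In fixed orthonormal bases, $\mathcal M_h(r)$ is therefore diagonal. It has $k_+$ entries proportional to $h(1+ir)$, $k_-$ entries proportional to $h(1-ir)$, and zeros elsewhere. Every $r$ is regular and tame, and (18) gives
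$$\beta(r)=\frac{\dim H^0(B,\mu)-\dim H^0(B,\mu^*)}{1+r^2}.$$

Now take $B$ of genus at least two and $\deg\mu=1$. The numerator is $1$ if $\mu$ is the line bundle of a point, and $0$ otherwise. Both cases occur in a connected family of connections with the same curvature, along which the other terms of (2) are constant. So, in contrast to the acyclic case, the adiabatic limit can be discontinuous in $\nabla^\mu$, and it is not determined by the curvature of $\mu$.
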